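\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cB}{\overline B}

\title[Monge solutions for general Hamiltonians]{Monge solutions of Hamilton-Jacobi equations with general Hamiltonians in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viscosity theories on general metric spaces treat Hamiltonians that depend on the gradient only through its norm. We remove this restriction for coercive autonomous evolution equations. On any complete length space, we prove existence and uniqueness of Monge solutions for Hamiltonians that may be direction-dependent, nonconvex and discontinuous in space. The resulting semigroups are exactly the coercive monotone semigroups that commute with constants and have finite speed of propagation. This class is compact under Gromov-Hausdorff convergence, and convergence within it is equivalent to convergence of stationary subsolutions. On a compact space, it is exactly the closure of the equations $\partial_tu+h(x,|\nabla u|)=0$ on finite metric graphs.
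\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Problems from optimal transport, networks and analysis on fractals lead to Hamilton-Jacobi equations on a complete length space $(X,d)$. Such a space carries no gradient, but it does carry a slope $|\nabla u|$. The theory has therefore been developed for \emph{slope equations}
\begin{equation}\label{slope-eq}
\partial_tu+h(x,|\nabla u|)=0 .
\end{equation}
Curve-based solutions were introduced in \cite{GHN,Na}, and slope-based solutions in \cite{AF,GS}. Monge solutions go back to Newcomb and Su \cite{NS}. They were adapted to stationary problems in metric spaces in \cite{LSZ,LSZ2,LW2}.

Liu and Wiranata \cite{LW} defined Monge solutions of the evolution problem for $h$ convex and nondecreasing in the slope, and proved well-posedness. They asked for the local equivalence of the three notions, which Wiranata \cite{W} has since established for convex Hamiltonians on geodesic spaces. They also pointed to two larger issues: Hamiltonians that are discontinuous, and Hamiltonians that depend on the full gradient.

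So far these have been handled by exploiting a particular geometry. Camilli and Siconolfi \cite{CS} treat convex measurable Hamiltonians in $\R^n$. Imbert and Monneau \cite{IM} and Lions and Souganidis \cite{LS} treat junctions, and stratified problems are covered in \cite{BC}. There is also the converse question of which monotone semigroups come from an equation. The classical answers \cite{LN,AGLM,Bi} assume that the semigroup acts regularly on smooth functions in $\R^n$. Cardaliaguet \cite{Ca} answers it for scale-invariant semigroups on a line with one junction.

We give a theory that allows direction dependence, nonconvexity and discontinuity at once, on every complete length space. We also show that its scope is the natural one. It contains every semigroup with the basic qualitative properties of a coercive first order equation. On compact spaces, each of its members is a limit of slope equations.

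\subsection{General Hamiltonians and their Monge solutions}
A Hamiltonian will be described by its values on Lipschitz functions. The reader should think of $H[\vp](x)$ as the least $\lambda$ such that ``$H(\cdot,\nabla\vp)\le\lambda$ near $x$''. Let $\Lip_b(X)$ be the space of bounded Lipschitz functions, and let $|\nabla\vp|^*(x)$ be the local Lipschitz constant of $\vp$ at $x$.

\begin{defi}\label{def-H}
Let $0<c\le L$ and $C\ge0$. A \emph{Hamiltonian with constants $(c,C,L)$} assigns to each $\vp\in\Lip_b(X)$ an upper semicontinuous function $H[\vp]:X\to\R$, subject to the following conditions.
\begin{enumerate}
\item[(H1)] $H[\vp]\le H[\psi]+L|\nabla(\vp-\psi)|^*$.
\item[(H2)] $H[0]\le C$ and $H[\vp]\ge c|\nabla\vp|^*-C$.
\item[(H3)] If $\vp=\sup_i\vp_i$ in an open set $U$, and $H[\vp_i]\le\lambda$ in $U$ for every $i$, then $H[\vp]\le\lambda$ in $U$.
\end{enumerate}
\end{defi}

These conditions express Lipschitz dependence on the gradient, coercivity, and the stability of stationary subsolutions under suprema. The first two examples below are verified in Section~\ref{sec-equiv}, and the third is immediate.
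\begin{enumerate}
\item[(a)] Slope Hamiltonians $h(x,|\nabla\vp|)$, with $h$ lower semicontinuous in $x$, and Lipschitz and coercive in the slope. Neither convexity nor monotonicity is needed.
\item[(b)] Hamiltonians $F(x,D\vp)$, with $F$ measurable in $x$, and Lipschitz, coercive and quasiconvex in the gradient. Here $D$ is the gradient in $\R^n$, or Cheeger's differential.
\item[(c)] If $H,H'$ are Hamiltonians, then so are $\max\{H,H'\}$, the map $\vp\mapsto H[\vp-g]$ for $g\in\Lip_b(X)$, and $\max\{H,A\}$ for a bounded upper semicontinuous function $A$.
\end{enumerate}
For instance, $\max_{i\le n}h_i(x,|\nabla(\vp-g_i)|)$, with arbitrary $g_i\in\Lip_b(X)$, defines a Hamiltonian on any complete length space. In general it is direction-dependent and nonconvex.

We study the equation
\begin{equation}\label{eq}
\partial_tu+H[u]=0 .
\end{equation}
Supersolutions are defined through the space-time subslope of \cite{LW}, in the form
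\begin{equation}\label{def-D}
\D w(x,t)=\limsup_{\sigma\to0+}\frac1\sigma\Big(w(x,t)-\inf_{d(x,y)\le L\sigma}w(y,t-\sigma)\Big).
\end{equation}
Formally $\D w=\partial_tw+L|\nabla w|$. In view of (H1), we ask a supersolution $v$ to satisfy $\D(v-\vp)+H[\vp]\ge0$ at every point, for every $\vp$.

For subsolutions we use the running maximum
\begin{equation}\label{def-M}
M^\lambda_{a,b}u(x)=\max_{a\le t\le b}\big(u(x,t)+\lambda t\big).
\end{equation}
At a maximizing time $t>a$ one formally has $-\partial_tu\le\lambda$. So we ask that $H[M^\lambda_{a,b}u]\le\lambda$ wherever the maximum is not attained at $t=a$.

\subsection{Main results}
Throughout, $(X,d)$ is a complete length space.

\begin{thm}[Well-posedness]\label{thm-wp}
Let $H$ be a Hamiltonian and $u_0\in\Lip_b(X)$. There is a unique Monge solution $u\in\Lip(X\times[0,\infty))$ of \eqref{eq} with $u(\cdot,0)=u_0$. It is the largest Lipschitz Monge subsolution with this initial value. With $\Lambda=\sup_XH[u_0]$, it satisfies $-\Lambda\le\partial_tu\le C$ and $\Lip u(\cdot,t)\le(\Lambda+C)/c$.
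\end{thm}

We write $S^H_tu_0=u(\cdot,t)$. Consider the following properties of a family of maps $S_t:\Lip_b(X)\to\Lip_b(X)$, $t\ge0$.
\begin{enumerate}
\item[(S1)] $S_0$ is the identity and $S_{t+s}=S_tS_s$.
\item[(S2)] $S_t\vp(x)-S_t\psi(x)\le\sup\{\vp(y)-\psi(y):d(x,y)\le Lt\}$.
\item[(S3)] $S_t0\ge-Ct$, and $S_t\vp(x)\le\vp(y)+Ct$ whenever $d(x,y)\le ct$.
\end{enumerate}
Property (S2) combines monotonicity, commutation with constants and finite speed of propagation. Property (S3) expresses boundedness and coercivity. No generator is assumed to exist.

\begin{thm}[Characterization of the semigroups]\label{thm-char}
The map $H\mapsto S^H$ is a bijection from the Hamiltonians with constants $(c,C,L)$ onto the families satisfying \textup{(S1)--(S3)} with the same constants. Its inverse is given by
\begin{equation}\label{generator}
H_S[\vp](x)=\lim_{r\to0+}\ \sup\Big\{\frac{\vp(y)-S_t\vp(y)}t:\ d(x,y)<r,\ 0<t<r\Big\}.
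\end{equation}
\end{thm}

Next we let the space vary. Let $X_k$ and $X$ be nonempty closed subsets of a proper metric space $Z$, each a length space in the induced metric, with $X_k\to X$ in the sense of Kuratowski. Pointed Gromov-Hausdorff convergence of proper length spaces can always be realized in this way.

We write $\vp_k\to\vp$ if the $\vp_k\in\Lip_b(X_k)$ are uniformly bounded and uniformly Lipschitz, and $\vp_k(x_k)\to\vp(x)$ whenever $x_k\to x$. We write $S^k\to S$ if $\vp_k\to\vp$ implies $S^k_t\vp_k\to S_t\vp$ for all $t$.

\begin{thm}[Compactness and stability]\label{thm-stab}
Let $H_k$ be Hamiltonians on $X_k$ with common constants. A subsequence of $S^{H_k}$ converges to the semigroup of a Hamiltonian on $X$ with the same constants. Moreover, for a Hamiltonian $H$ on $X$, we have $S^{H_k}\to S^H$ if and only if both of the following hold.
\begin{enumerate}
\item[($\Gamma$1)] If $V\subset Z$ is open and, along a subsequence, $\vp_k\to\vp$ and $H_k[\vp_k]\le\lambda$ in $V\cap X_k$, then $H[\vp]\le\lambda$ in $V\cap X$.
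\item[($\Gamma$2)] If $H[\vp](x)<\lambda$, there are an open set $V\ni x$ and $\vp_k\to\vp$ with $H_k[\vp_k]\le\lambda$ in $V\cap X_k$ for all large $k$.
\end{enumerate}
\end{thm}

Makida \cite{Ma} proved Gromov-Hausdorff stability of \eqref{slope-eq} for monotone Hamiltonians that converge locally uniformly. Theorem~\ref{thm-stab} allows arbitrary oscillation and concentration. Our last main result identifies the limits that slope equations can then have. Its structural assumption is
\begin{equation}\label{h-ass}
|h(x,p)-h(x,q)|\le L|p-q|,\qquad h(x,0)\le C,\qquad h(x,q)\ge cq-C .
\end{equation}

\begin{thm}[Closure of the slope equations]\label{thm-closure}
Let $X$ be compact. For a family of maps $S_t$ on $\Lip(X)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ satisfies \textup{(S1)--(S3)} with some constants.
\item[(ii)] $S$ is the Monge solution semigroup of a Hamiltonian on $X$.
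\item[(iii)] There are finite metric graphs $X_k\to X$, and continuous functions $h_k:X_k\times[0,\infty)\to\R$ satisfying \eqref{h-ass} with constants independent of $k$, such that the slope-based solution semigroups of $\partial_tu+h_k(x,|\nabla u|)=0$ converge to $S$.
\end{enumerate}
\end{thm}

Thus any class of equations that contains \eqref{slope-eq} and is closed under limits must contain all of Definition~\ref{def-H} on compact spaces.

We also prove that Monge and slope-based solutions are locally equivalent for every continuous $h$ satisfying \eqref{h-ass} (Theorem~\ref{thm-equiv}). In the quasiconvex case, we show that every junction condition on a compact set of zero length is a flux limiter (Proposition~\ref{prop-flux}).

We do not treat noncoercive Hamiltonians or explicit dependence on $t$, and superlinear Hamiltonians must first be truncated at large gradients. A nonconvex measurable function $F(x,p)$ may admit several notions of stationary subsolution. Our results apply to each notion satisfying (H1)--(H3), but do not select one.

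Several ideas have antecedents. The model for Theorems~\ref{thm-char}--\ref{thm-closure} is the theory of Dirichlet forms, with Mosco's convergence theorem \cite{Mo} and the closure theorem of Camar-Eddine and Seppecher \cite{CES}. Describing an equation by its subsolutions is the viewpoint of \cite{HL}. Testing against stationary states is familiar for conservation laws \cite{AP}. For affine $\vp$ in $\R^n$, our supersolution condition is essentially Subbotin's \cite{Su}. Regularizing in time to reach a stationary problem is a standard device at junctions; see \cite{BC}.

Section~\ref{sec-prelim} collects preliminaries. Theorem~\ref{thm-wp} is proved in Section~\ref{sec-ivp}, and Theorems~\ref{thm-char} and~\ref{thm-stab} in Section~\ref{sec-semi}. Section~\ref{sec-equiv} compares our notion with earlier ones. Section~\ref{sec-closure} proves Theorem~\ref{thm-closure}.

\section{Preliminaries}\label{sec-prelim}

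\subsection{Slopes and Hamiltonians}
Open and closed balls are denoted by $B_r(x)$ and $\cB_r(x)$. For a locally Lipschitz $\vp$, set
\[
|\nabla^\pm\vp|(x)=\limsup_{y\to x}\frac{(\pm(\vp(y)-\vp(x)))^+}{d(x,y)},\qquad |\nabla\vp|=\max\{|\nabla^+\vp|,|\nabla^-\vp|\}.
\]
Since $X$ is a length space, the bound $|\nabla\vp|\le K$ in $B_{2r}(x)$ implies that $\vp$ is $K$-Lipschitz in $B_r(x)$. Hence $|\nabla\vp|^*$ is the upper semicontinuous envelope of $|\nabla\vp|$.

By (H1), $H[\vp](x)$ depends only on the germ of $\vp$ at $x$, up to additive constants. So $H$ is defined on locally Lipschitz functions on open sets, and (H1)--(H3) hold for them as well. We record two consequences of (H3).
\begin{enumerate}
\item[(P1)] $H[\max\{\vp_1,\vp_2\}](x)\le\max_iH[\vp_i](x)$, where $i$ runs over the indices attaining the maximum at $x$.
\item[(P2)] If $\vp_n\to\vp$ uniformly in $U$ and $H[\vp_n]\le\lambda$ in $U$, then $H[\vp]\le\lambda$ in $U$.
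\end{enumerate}
For (P1) use upper semicontinuity. For (P2) write $\vp=\sup_n(\vp_n-\sup_U|\vp_n-\vp|)$.

We use Ekeland's principle \cite{Ek} in the following form. Let $F$ be continuous and bounded below on a complete metric space, let $z_0$ be a point, and let $\eta>0$. Then there is $z$ such that $F(z)+\eta d(z,z_0)\le F(z_0)$ and $F+\eta d(\cdot,z)$ is minimal at $z$. On products we use the sum of the distances.

\subsection{A minimum principle on backward cones}
We say that $w$ has a \emph{trap} at $(x,t)$ if there are $\alpha\in\R$ and $q,\vep\ge0$ with $\alpha+Lq+\vep<0$ such that
\begin{equation}\label{trap}
w(y,s)\ge w(x,t)+\alpha(s-t)-q\,d(x,y)-\vep|s-t|\quad\text{for $(y,s)$ near $(x,t)$}.
\end{equation}
Inequality \eqref{trap} implies $\D w(x,t)\le\alpha+Lq+\vep$. In particular $\D w<0$ at a trap. The next lemma is a converse.

\begin{lem}\label{lem-cone}
Let $\sigma,\rho>0$ and $R>L\sigma$. Let $w$ be Lipschitz on $\cB_R(x_0)\times[t_0-\sigma,t_0+\rho]$, with no trap in $B_R(x_0)\times(t_0-\sigma,t_0+\rho)$. Then
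\[
w(x_0,t_0)\ge\inf_{\cB_{L\sigma}(x_0)}w(\cdot,t_0-\sigma).
\]
Consequently, a locally Lipschitz $w$ has traps arbitrarily near any point where $\D w<0$.
\end{lem}

\begin{proof}
Suppose the inequality fails. Each point of $\cB_{L\sigma+\delta}(x_0)$ is within $2\delta$ of $\cB_{L\sigma}(x_0)$. So for small $\delta,\eta>0$ we have $L\sigma+\delta<R$, $\delta<L\rho$, and
\[
w(x_0,t_0)+\eta t_0<w(y,t_0-\sigma)+\eta(t_0-\sigma)\quad\text{for all }y\in\cB_{L\sigma+\delta}(x_0).
\]
Take a nondecreasing $g\in C^1(\R)$ that vanishes on $(-\infty,0]$, with $g(\delta)$ larger than the oscillation of $w+\eta s$ on the cylinder. Put
\[
F(y,s)=w(y,s)+\eta s+g\big(d(y,x_0)+L(s-t_0)\big).
\]
If $F(y,s)\le F(x_0,t_0)$, then $d(y,x_0)+L(s-t_0)<\delta$. By the choice of $\delta$ and $\eta$, such a point lies in the open cylinder.

Ekeland's principle with parameter $\kappa$, started at $(x_0,t_0)$, gives such a point $(x,t)$. Let $p\ge0$ be the value of $g'$ there. Expanding $g$ to first order gives \eqref{trap} with $\alpha=-\eta-Lp$, $q=p+2\kappa$ and $\vep=2\kappa$. This is a trap if $2(L+1)\kappa<\eta$, a contradiction.
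\end{proof}

\subsection{Slope-based viscosity solutions}
We recall the definition of \cite{GS}. A subsolution test function is a sum $\psi=\psi_1+\psi_2$ of locally Lipschitz functions on $X\times(0,T)$ with continuous time derivatives, such that $|\nabla\psi_1|=|\nabla^-\psi_1|$ is continuous. Slopes are taken in $x$. We call $\psi$ a supersolution test function if $-\psi$ is a subsolution test function.

Let $h_a(x,p)$ and $h^a(x,p)$ be the minimum and maximum of $h(x,\cdot)$ on $[p-a,p+a]\cap[0,\infty)$. Write $p=|\nabla\psi_1|$ and $a=|\nabla\psi_2|^*$. A function $u$ is a \emph{slope-based subsolution} of \eqref{slope-eq} if $\partial_t\psi+h_a(x,p)\le0$ at each local maximum of $u-\psi$, for each subsolution test function. It is a \emph{slope-based supersolution} if $\partial_t\psi+h^a(x,p)\ge0$ at each local minimum of $u-\psi$, for each supersolution test function.

A locally Lipschitz function $\vp(x)$ is a \emph{$\lambda$-subsolution at $x$} if $h_a(x,p)\le\lambda$ whenever $\vp-\psi$ has a local maximum at $x$, with $\psi$ a time-independent subsolution test function.

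If $g\in C^1$ is nondecreasing and $g'(0)=0$, then $g(d(\cdot,y))$ is an admissible $\psi_1$, with slope $g'(d(\cdot,y))$. For tests at points other than $y$, the condition $g'(0)=0$ can be dropped, by modifying $g$ near $0$.

\section{The initial value problem}\label{sec-ivp}

\subsection{Definition of Monge solutions}
Let $\Omega\subset X$ be open, $0<T\le\infty$, and $Q=\Omega\times(0,T)$.

\begin{defi}\label{def-monge}
Let $u$ be locally Lipschitz in $Q$. We say that $M^\lambda_{a,b}u$ \emph{has moved} at $x$ if $M^\lambda_{a,b}u(x)>u(x,a)+\lambda a$.
\begin{enumerate}
\item[(i)] $u$ is a \emph{Monge subsolution} of \eqref{eq} if, for all $\lambda\in\R$ and $0<a<b<T$, we have $H[M^\lambda_{a,b}u](x)\le\lambda$ at each $x\in\Omega$ where $M^\lambda_{a,b}u$ has moved.
\item[(ii)] $u$ is a \emph{Monge supersolution} if $\D(u-\vp)(x,t)+H[\vp](x)\ge0$ for all $(x,t)\in Q$ and $\vp\in\Lip_b(X)$.
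\end{enumerate}
A \emph{Monge solution} is a function with both properties.
\end{defi}

If $u$ is Lipschitz up to $t=0$, then (i) also holds for $a=0$. Indeed, suppose $M^\lambda_{0,b}u$ has moved at $x$. For small $a>0$ it coincides near $x$ with $M^\lambda_{a,b}u$, which has moved as well.

\subsection{Comparison principle}
Only the time variable is doubled in the following proof. This is why no continuity of $H$ in space is needed.

\begin{thm}[Comparison principle]\label{thm-comp}
Let $u$ be a Monge subsolution and $v$ a Monge supersolution in $Q$. Then $v-u$ has no trap in $Q$. If $u,v$ are Lipschitz on $\Omega\times[0,T)$, $t<T$, and $B_R(x)\subset\Omega$ for some $R>Lt$, then
\begin{equation}\label{dod}
(u-v)(x,t)\le\sup_{\cB_{Lt}(x)}(u-v)(\cdot,0).
\end{equation}
\end{thm}

\begin{proof}
Suppose that $v-u$ has a trap at $(x_0,t_0)$, with parameters $\alpha,q,\vep$. Fix $\eta>0$ with
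\begin{equation}\label{eta}
\alpha+Lq+\vep+(2L+6)\eta<0 .
\end{equation}
On a small closed neighborhood of $(x_0,t_0,t_0)$ consider
\[
\Psi(x,t,s)=v(x,s)-u(x,t)+\frac{(t-s)^2}{2\delta}-\alpha s+(q+\eta)d(x,x_0)+(\vep+\eta)|s-t_0| .
\]
Let $K$ be a local Lipschitz constant of $u$. By \eqref{trap}, every point with $\Psi\le\Psi(x_0,t_0,t_0)$ satisfies
\[
\eta\big(d(x,x_0)+|s-t_0|\big)+\frac{(t-s)^2}{2\delta}\le K|t-s| .
\]
Such points are interior if $\delta$ is small. Ekeland's principle with parameter $\eta$ gives one of them, $(\bar x,\bar t,\bar s)$. Put $\tau=(\bar t-\bar s)/\delta$. Near this point,
\begin{align*}
v(x,s)-u(x,t)\ge{}&v(\bar x,\bar s)-u(\bar x,\bar t)-\tau(t-\bar t)-2\eta|t-\bar t|+E(x,s),\\
E(x,s):={}&(\tau+\alpha)(s-\bar s)-(q+2\eta)d(x,\bar x)-(\vep+3\eta)|s-\bar s| .
\end{align*}
Let $\lambda=3\eta-\tau$. For small $\rho>0$ and $t\in[\bar t-\rho,\bar t]$, this reads
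\begin{equation}\label{comp-key}
v(x,s)-\big(u(x,t)+\lambda t\big)\ge v(\bar x,\bar s)-\big(u(\bar x,\bar t)+\lambda\bar t\big)+\eta(\bar t-t)+E(x,s).
\end{equation}

Set $\vp=M^\lambda_{\bar t-\rho,\bar t}\,u$. Taking $(x,s)=(\bar x,\bar s)$ in \eqref{comp-key} shows that $\bar t$ is the only maximizing time at $\bar x$. So $\vp$ has moved at $\bar x$, and $H[\vp](\bar x)\le\lambda$.

Minimizing \eqref{comp-key} over $t$ gives $v(x,s)-\vp(x)\ge v(\bar x,\bar s)-\vp(\bar x)+E(x,s)$. Therefore
\[
0\le\D(v-\vp)(\bar x,\bar s)+H[\vp](\bar x)\le\tau+\alpha+L(q+2\eta)+\vep+3\eta+\lambda,
\]
which contradicts \eqref{eta}. Finally, \eqref{dod} follows from Lemma~\ref{lem-cone} on letting $\sigma\uparrow t$.
\end{proof}

\subsection{Existence of Monge solutions}
We follow Perron's method \cite{Is}.

\begin{proof}[Proof of Theorem~\ref{thm-wp}]
Uniqueness follows from \eqref{dod}. Let $\mathcal U$ be the set of Monge subsolutions $w\in\Lip(X\times[0,\infty))$ with $w(\cdot,0)=u_0$. It contains $u_0-\Lambda t$.

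For $w\in\mathcal U$, the function $w-Ct$ is nonincreasing in $t$. Otherwise some $M^\lambda_{a,b}w$ with $\lambda<-C$ would move, contrary to $H\ge-C$.

\emph{Step 1: uniform Lipschitz bounds.} For $w\in\mathcal U$ put $\hat w(\cdot,t)=M^\Lambda_{0,t}w-\Lambda t$, so that $\hat w\ge w$. By (P1), $H[\max\{M^\Lambda_{0,t}w,u_0+\delta\}]\le\Lambda$ in $X$ for every $\delta>0$. By (P2), $H[\hat w(\cdot,t)]\le\Lambda$.

We claim that $\hat w\in\mathcal U$. If $\lambda\ge\Lambda$, then $M^\lambda_{a,b}\hat w=\hat w(\cdot,b)+\lambda b$, and the required inequality holds everywhere. If $\lambda<\Lambda$, exchanging the two maxima gives
\[
M^\lambda_{a,b}\hat w=\max\{\hat w(\cdot,a)+\lambda a,\ M^\lambda_{a,b}w\}.
\]
Near a point where this has moved, it equals $M^\lambda_{a,b}w$, which has also moved. This proves the claim.

Thus $-\Lambda\le\partial_t\hat w\le C$. By (H2), $\hat w(\cdot,t)$ is $K$-Lipschitz with $K=(\Lambda+C)/c$. The function $u=\sup_{\mathcal U}w=\sup_{\mathcal U}\hat w$ obeys the same bounds.

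\emph{Step 2: $u$ is a subsolution.} Write $M=M^\lambda_{a,b}$, and suppose $Mu(x)>u(x,a)+\lambda a+2\delta$ with $\delta>0$. Choose $r>0$ with $2Kr<\delta$. In $B_r(x)$, the function $Mu$ is the supremum of those $M\hat w$ for which $M\hat w(x)>Mu(x)-\delta$. Each of these has moved at every point of $B_r(x)$. Hence (H3) gives $H[Mu](x)\le\lambda$.

\emph{Step 3: $u$ is a supersolution.} If not, there are $\vp$, $\mu$ and an open set $U$ such that $H[\vp]\le\mu$ in $U$, while $\D(u-\vp+\mu t)<0$ at some point of $U\times(0,\infty)$. By Lemma~\ref{lem-cone}, $u-\vp+\mu t$ has a trap at some $(x,t)\in U\times(0,\infty)$.

Increase the parameters $q,\vep$ of this trap by a small $\eta>0$, keeping $\alpha+Lq+\vep<0$. For small $r>0$, let $N=\cB_r(x)\times[t-r,t+r]$ and define
\begin{gather*}
\psi(y)=\vp(y)-q\,d(x,y),\\
\theta(s)=u(x,t)-\vp(x)+(\alpha-\mu)(s-t)-\vep|s-t|+\eta r/2 .
\end{gather*}
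With $\mu'=\mu+Lq$, we have $H[\psi]\le\mu'$ in $U$ and $\theta'<-\mu'$ almost everywhere. Moreover,
\begin{equation}\label{bump}
u(y,s)-\psi(y)-\theta(s)\ge\eta\big(d(x,y)+|s-t|-r/2\big)\quad\text{in }N .
\end{equation}
Let $w=\max\{u,\psi+\theta\}$ in $N$ and $w=u$ elsewhere. Then $w$ is Lipschitz and $w(x,t)>u(x,t)$. We obtain a contradiction by showing that $w\in\mathcal U$.

Suppose $Mw$ has moved at $y$, and let $J=[a,b]\cap[t-r,t+r]$. If $Mu(y)=Mw(y)$, then $Mu$ has moved at $y$, so $H[Mu](y)\le\lambda$. This settles the cases $J=\emptyset$ and $d(x,y)>r/2$, in which $Mw=Mu$ near $y$.

In the remaining case, $Mw=\max\{Mu,\psi+m\}$ near $y$, where $m=\max_J(\theta(s)+\lambda s)$. By (P1), it is enough to prove $H[\psi](y)\le\lambda$ when $\psi(y)+m=Mw(y)$. Let $s\in J$ attain $m$. Then $s>a$, because $Mw$ has moved, and $|s-t|\le r/2$ by \eqref{bump}. So $J$ contains a left neighborhood of $s$. Maximality at $s$ forces $\lambda\ge\mu'\ge H[\psi](y)$.
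\end{proof}

The subsolution condition does not involve $(c,C,L)$. Hence $S^H$ does not depend on the choice of admissible constants.

\section{Semigroups and stability}\label{sec-semi}

\subsection{Characterization of the semigroups}

\begin{prop}\label{prop-S}
Let $S$ satisfy \textup{(S1)--(S3)}. Then $H_S$, given by \eqref{generator}, is a Hamiltonian with the same constants, and $S=S^{H_S}$. Moreover,
\begin{equation}\label{integrate}
S_t\vp(x)\ge\vp(x)-\lambda t\quad\text{if $H_S[\vp]\le\lambda$ in $B_R(x)$ and $R>Lt$.}
\end{equation}
\end{prop}

\begin{proof}
By (S2), $S_t$ is monotone, commutes with constants, and is nonexpansive in the supremum norm. By (S2) and (S3),
\begin{equation}\label{basic}
\inf_{\cB_{Lt}(x)}\vp-Ct\le S_t\vp(x)\le\vp(x)+Ct .
\end{equation}
So every orbit $u(x,t)=S_tu_0(x)$ is Lipschitz in $t$. Applying (S3) to $u(\cdot,t)$ over the time $d(x,y)/c$ shows that it is Lipschitz in $x$ too.

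The function $H_S[\vp]$ is finite and upper semicontinuous. Condition (H1) follows from (S2). For (H2), note that $\vp(y)-S_t\vp(y)\ge\vp(y)-\vp(z)-Ct$ whenever $d(y,z)\le ct$.

For any orbit $u$, (S2) gives
\[
u(x,t)\ge S_\sigma\vp(x)+\inf_{\cB_{L\sigma}(x)}\big(u(\cdot,t-\sigma)-\vp\big).
\]
Hence $\D(u-\vp)+H_S[\vp]\ge0$. In particular, $S_t\vp-\vp+\lambda t$ has no trap where $H_S[\vp]\le\lambda$, and Lemma~\ref{lem-cone} yields \eqref{integrate}.

In the situation of (H3), let $B_{2r}(x)\subset U$, $y\in B_r(x)$ and $Lt<r$. Then $S_t\vp(y)\ge S_t\vp_i(y)\ge\vp_i(y)-\lambda t$. Taking the supremum over $i$ proves (H3).

It remains to show that an orbit $u$ is a subsolution. Suppose $\vp=M^\lambda_{a,b}u$ has moved at $x$. There is $\rho>0$ such that, for $y$ near $x$, the maximum is attained at some $t_y\ge a+\rho$. For $0<\sigma\le\rho$ we have $\vp\ge u(\cdot,t_y-\sigma)+\lambda(t_y-\sigma)$ in $X$. Therefore
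\[
S_\sigma\vp(y)\ge u(y,t_y)+\lambda(t_y-\sigma)=\vp(y)-\lambda\sigma,
\]
and $H_S[\vp](x)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
Let $H$ be a Hamiltonian and $S=S^H$. By Proposition~\ref{prop-S}, it suffices to prove (S1)--(S3) and $H_S=H$. Property (S1) follows from uniqueness, (S2) from \eqref{dod}, and $S_t0\ge-Ct$ from Theorem~\ref{thm-wp}.

For the rest of (S3), fix $y$ and $K=\Lip\vp$, and put
\[
v(x,t)=\vp(y)+K\big(d(x,y)-ct\big)^++Ct .
\]
For $0<\sigma<t$, choose $z$ with $d(x,z)\le c\sigma$ and $d(z,y)\le(d(x,y)-c\sigma)^++\sigma^2$. Then $v(x,t)-v(z,t-\sigma)\ge C\sigma-K\sigma^2$. Since $c\le L$, every $\psi$ satisfies
\[
\D(v-\psi)\ge C-c|\nabla\psi|^*\ge-H[\psi].
\]
So $v$ is a supersolution, and $v(\cdot,0)\ge\vp$. By \eqref{dod}, $S_t\vp\le v(\cdot,t)$, which gives (S3).

If $H[\vp](x)<\lambda$, then $\vp-\lambda t$ is a subsolution over a neighborhood of $x$. By \eqref{dod}, $H_S[\vp](x)\le\lambda$.

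Conversely, suppose $H_S[\vp](x)<\lambda$, and let $u$ be the orbit of $\vp$. There is a neighborhood $U$ of $x$ in which $S_t\vp+\lambda t>\vp$ for all small $t>0$. Thus $M^\lambda_{0,t}u$ has moved throughout $U$, and $H[M^\lambda_{0,t}u]\le\lambda$ there. Letting $t\to0$ and using (P2), we get $H[\vp](x)\le\lambda$.
\end{proof}

\subsection{Compactness and stability}

\begin{proof}[Proof of Theorem~\ref{thm-stab}]
Write $S^k=S^{H_k}$. Choose a countable subset of $\Lip_b(Z)$ that is dense for locally uniform convergence. For each $\psi$ in this set, the orbits $S^k_t(\psi|_{X_k})$ are uniformly Lipschitz in $(x,t)$ by Theorem~\ref{thm-wp}. Extend them to $Z\times[0,\infty)$ with the same Lipschitz constants. Along a diagonal subsequence they all converge locally uniformly.

By (S2), along this subsequence $S^k_t\vp_k$ converges whenever $\vp_k\to\vp$, and the limit $S_t\vp$ depends only on $\vp$. Properties (S1)--(S3) pass to the limit. Theorem~\ref{thm-char} gives the first assertion.

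Suppose now that $S^k\to S^H$. Passing to the limit in \eqref{integrate} and using \eqref{generator} gives ($\Gamma$1).

For ($\Gamma$2), let $H[\vp](x)<\lambda'<\lambda$. There is an open ball $V\subset Z$ about $x$ such that $S^H_t\vp\ge\vp-\lambda't$ on $\overline V\cap X$ for all small $t$. Let $u_k$ be the orbits of any sequence converging to $\vp$. For each small fixed $t>0$ and all large $k$, the function $M^\lambda_{0,t}u_k$ has moved throughout $V\cap X_k$. So $\vp_k=M^\lambda_{0,t_k}u_k$ has the required properties if $t_k\to0$ slowly enough.

Conversely, assume ($\Gamma$1) and ($\Gamma$2), and let $S^{H'}$ be a subsequential limit of $S^k$. Along that subsequence both conditions also hold for $H'$. Condition ($\Gamma$2) for $H$ and ($\Gamma$1) for $H'$ give $H'\le H$. Exchanging the roles gives $H\le H'$. Hence the whole sequence converges to $S^H$.
\end{proof}

\section{Equivalence with other notions of solutions}\label{sec-equiv}

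\subsection{Equivalence with slope-based viscosity solutions}
Let $h:X\times[0,\infty)\to\R$ be lower semicontinuous and satisfy \eqref{h-ass}. Define
\[
H_h[\vp](x)=\inf\{\lambda:\ \vp\text{ is a $\lambda$-subsolution at all points near }x\}.
\]
Then $H_h[\vp]\le\lambda$ in an open set if and only if $\vp$ is a $\lambda$-subsolution there.

\begin{lem}\label{lem-slope}
If $h(x,q)\le\lambda$ for all $q\in[\,|\nabla^+\vp|(x),|\nabla\vp|(x)\,]$, then $\vp$ is a $\lambda$-subsolution at $x$. Moreover, $H_h$ is a Hamiltonian with constants $(c,C,L)$.
\end{lem}

\begin{proof}
If $\vp-\psi_1-\psi_2$ has a local maximum at $x$, then $|\nabla^+\vp|(x)\le p+a$ and $p-a\le|\nabla\vp|(x)$. So $[p-a,p+a]$ meets the interval in the statement. This proves the first claim, and also $H_h[0]\le C$.

Upper semicontinuity is clear. Condition (H1) follows by absorbing a Lipschitz perturbation into $\psi_2$.

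For coercivity, let $\vp$ be a $\lambda$-subsolution in $B_{5r}(x)$. Testing with $\psi_1=0$ and $\psi_2=(\Lip\vp)\,d(\cdot,x)$ gives $\lambda\ge-C$. Suppose that $\vp(z)-\vp(y)>q\,d(y,z)$ for some $y,z\in B_r(x)$ and $q>(\lambda+C)/c$. On $\cB_{3r}(y)$, apply Ekeland's principle with parameter $\eta$, starting at $z$, to
\[
q\,d(\cdot,y)+K\big((d(\cdot,y)-2r)^+\big)^2-\vp .
\]
For large $K$, the resulting point is interior and differs from $y$. The subsolution inequality there gives $c(q-\eta)-C\le\lambda$, which is false for small $\eta$. This proves (H2).

For (H3), suppose $\vp-\psi$ has a local maximum at $x\in U$. Choose $i$ with $\vp_i(x)>\vp(x)-\eta^2$. By Ekeland's principle, $\vp_i-\psi-\eta d(\cdot,x_\eta)$ has a local maximum at some $x_\eta\in\cB_\eta(x)$. Let $\eta\to0$ in the subsolution inequality for $\vp_i$. The limit is the required inequality, because $h$ is lower semicontinuous, $|\nabla\psi_1|$ is continuous, and $|\nabla\psi_2|^*$ is upper semicontinuous.
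\end{proof}

\begin{thm}[Local equivalence]\label{thm-equiv}
Let $h$ be continuous and satisfy \eqref{h-ass}. A locally Lipschitz function in $\Omega\times(0,T)$ is a Monge subsolution for $H_h$ if and only if it is a slope-based subsolution of \eqref{slope-eq}. The same holds for supersolutions.
\end{thm}

\begin{proof}
(Subsolution) Let $u$ be a Monge subsolution, and let $u-\psi$ have a local maximum at $(x,t)$. Take $\lambda>-\partial_t\psi(x,t)$, so that $\psi+\lambda s$ is strictly increasing in time near $(x,t)$. For small $\rho$, the function $\vp=M^\lambda_{t-\rho,t}u$ has moved at $x$, and $\vp-\psi(\cdot,t)$ has a local maximum there. Hence $h_a(x,p)\le\lambda$. Now let $\lambda\downarrow-\partial_t\psi(x,t)$.

Conversely, let $u$ be a slope-based subsolution, and suppose $\vp=M^\lambda_{t_1,t_2}u$ has moved at $x$. The functions
\[
\vp_\vep(y)=\max_{t_1\le s<t_2}\Big\{u(y,s)+\lambda s-\frac\vep{t_2-s}\Big\}
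\]
converge to $\vp$ uniformly in a neighborhood $U$ of $x$. If $U$ and $\vep$ are small, all maximizing times lie in $(t_1,t_2)$. A test function $\psi$ for $\vp_\vep$ then gives the local test function $\psi-\lambda s+\vep/(t_2-s)$ for $u$, whose time derivative is at least $-\lambda$. So $H_h[\vp_\vep]\le\lambda$ in $U$, and (P2) applies.

(Supersolution) Let $v$ be a Monge supersolution, and let $v-\psi$ have a local minimum at $(x,t)$. Put $\vp=\psi(\cdot,t)$. Then $\D(v-\vp)(x,t)\le\partial_t\psi(x,t)$. Both $|\nabla^+\vp|$ and $|\nabla\vp|$ differ from $|\nabla\psi_1|$ by at most $|\nabla\psi_2|$. By Lemma~\ref{lem-slope} and the continuity of $h$, we get $H_h[\vp](x)\le h^a(x,p)$. Hence $\partial_t\psi+h^a(x,p)\ge0$.

Conversely, let $v$ be a slope-based supersolution that is not a Monge supersolution. As in Step 3 of the proof of Theorem~\ref{thm-wp}, there is a $\mu$-subsolution $\vp$ in an open set $U$ such that $v-\vp+\mu t$ has a trap at some $(x_1,t_1)$ with $x_1\in U$. Let $\alpha,q,\vep$ be its parameters, and fix $\eta>0$. On a small closed neighborhood of $(x_1,x_1,t_1)$ put
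\begin{align*}
\Psi(x,y,s)={}&v(x,s)-\vp(y)+(\mu-\alpha)s+\frac{d(x,y)^2}{2\delta}\\
&+(q+\eta)d(x,x_1)+(\vep+\eta)\sqrt{(s-t_1)^2+\delta^2}.
\end{align*}
Apply Ekeland's principle with parameter $\eta$ to $\min_s\Psi$, starting at $(x_1,x_1)$. We obtain $(\bar x,\bar y)$ and a minimizing time $\bar s$ such that
\[
\eta\big(d(\bar x,x_1)+|\bar s-t_1|\big)+\frac{d(\bar x,\bar y)^2}{2\delta}\le(\Lip\vp)\,d(\bar x,\bar y)+(\vep+\eta)\delta .
\]
As $\delta\to0$, these points tend to $(x_1,x_1,t_1)$, and $p=d(\bar x,\bar y)/\delta$ stays bounded. The two viscosity inequalities give
\[
\alpha-\mu+\vep+\eta+h(\bar x,p)+L(q+2\eta)\ge0,\qquad h(\bar y,p)-L\eta\le\mu .
\]
Letting $\delta\to0$ and then $\eta\to0$, we find $\alpha+Lq+\vep\ge0$, a contradiction.
\end{proof}

For $h(x,q)=q-f(x)$, with $f$ bounded and uniformly continuous, the Monge solution of \cite{LW} is shown there to be a Lipschitz slope-based solution. It therefore coincides with ours.

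\subsection{Measurable Hamiltonians}
Let $F:\R^n\times\R^n\to\R$ be measurable in $x$ and $L$-Lipschitz in $p$, with $F(x,0)\le C$ and $F(x,p)\ge c|p|-C$. Assume that the sublevel sets of $F(x,\cdot)$ are convex. Define
\[
H[\vp](x)=\operatorname*{ess\,lim\,sup}_{y\to x}F(y,D\vp(y)).
\]

\begin{prop}\label{prop-meas}
$H$ is a Hamiltonian. Every Lipschitz Monge subsolution satisfies $\partial_tu+F(x,Du)\le0$ almost everywhere. If $F$ is convex in $p$, the converse holds, so the Monge solution is the largest Lipschitz almost everywhere subsolution with the given initial value.
\end{prop}

\begin{proof}
Conditions (H1) and (H2) are clear. In (H3) the $\vp_i$ are locally uniformly Lipschitz in $U$, so $\vp$ is a locally uniform limit of finite maxima of them. These maxima satisfy $F(x,D\,\cdot\,)\le\lambda$ almost everywhere in $U$, and their gradients converge weakly in $L^2_{\rm loc}$. Mazur's lemma and the convexity of the sublevel sets give (H3).

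Let $u$ be a Monge subsolution and fix $t>0$. For rational $\lambda$ and $a\in(0,t)$, consider the set where $M^\lambda_{a,t}u$ has moved and equals $u(\cdot,t)+\lambda t$. Almost everywhere on this set the two functions have the same gradient, so $F(x,Du(x,t))\le\lambda$. As $a$ varies, these sets cover $\{x:\partial_tu(x,t)>-\lambda\}$. This proves the inequality.

Now let $F$ be convex and $u$ an almost everywhere subsolution. Let $u^\vep$ be its mollification in time. Jensen's inequality gives $H[u^\vep(\cdot,t)]\le-\partial_tu^\vep(\cdot,t)$, and the right side is continuous.

If $M^\lambda_{a,b}u^\vep$ has moved at $x$, then $-\partial_tu^\vep(x,t)\le\lambda$ at every maximizing time. So for each $\eta>0$, near $x$ this running maximum is a supremum of functions with $H\le\lambda+\eta$. By (H3), $u^\vep$ is a Monge subsolution. By (P2), so is $u$.
\end{proof}

\begin{rmk}
The verification of (H1)--(H3) uses only separability and three properties of $D$. It is linear and local. The essential upper limit of $|D\vp|$ is comparable to $|\nabla\vp|^*$. It is weakly continuous along uniformly convergent, uniformly Lipschitz sequences. Cheeger's differential has these properties on a complete length space with a doubling measure and a Poincar\'e inequality \cite{Ch}. So Theorem~\ref{thm-wp} applies to measurable quasiconvex functions of the full differential on such spaces.
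\end{rmk}

\subsection{Flux limiters}
By Theorem~\ref{thm-char}, classifying semigroups that agree away from a singular set is a stationary problem. Put $A_H(x)=\inf_\vp H[\vp](x)$. The following result is an analogue of the classification theorems of \cite{IM,Ca}, which concern a single junction point.

\begin{prop}\label{prop-flux}
Let $\Sigma\subset X$ be compact with $\mathcal H^1(\Sigma)=0$. Let $H,H'$ be Hamiltonians such that, in $X\setminus\Sigma$,
\[
H'[\vp]=H[\vp]\quad\text{and}\quad H[\min\{\vp,\psi\}]\le\max\{H[\vp],H[\psi]\}
\]
for all $\vp,\psi$. Then $\max\{H,A_{H'}\}=\max\{H',A_H\}$. In particular, $S^H=S^{H'}$ if and only if $A_H=A_{H'}$ on $\Sigma$.
\end{prop}

\begin{proof}
By symmetry it suffices to show $H'\le\max\{H,A_{H'}\}$. Let $\lambda>\max\{H[\vp](x),A_{H'}(x)\}$. Choose $\vp_0$ and an open set $U\ni x$ with $H[\vp]\le\lambda$ and $H'[\vp_0]\le\lambda$ in $U$.

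The compact set $(\vp-\vp_0)(\Sigma)\subset\R$ is null. Cover it by finitely many open intervals of total length less than $\vep$. Let $\theta$ be the Lipschitz function with $\theta(0)=0$, $\theta'=0$ on these intervals, and $\theta'=1$ elsewhere.

The function $\vp_\vep=\vp_0+\theta(\vp-\vp_0)$ is within $\vep$ of $\vp$. Near a point of $\Sigma$ it equals $\vp_0$ plus a constant. Near any other point it equals $\vp_0+k_0$, or $\vp+k$, or the maximum or minimum of two such functions. Hence $H'[\vp_\vep]\le\lambda$ in $U$, and (P2) gives $H'[\vp](x)\le\lambda$.
\end{proof}

\section{The closure of the slope equations}\label{sec-closure}

In Theorem~\ref{thm-closure}, (i) and (ii) are equivalent by Theorem~\ref{thm-char}. Statement (iii) implies (ii) by Theorems~\ref{thm-equiv} and~\ref{thm-stab}. It remains to prove that (ii) implies (iii), which we do by verifying ($\Gamma$1) and ($\Gamma$2).

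These two conditions, and the class of slope Hamiltonians, are invariant under increasing affine changes of the Hamiltonians. Replacing $H$ by $1+(H+C)/L$, we may assume
\begin{equation}\label{normal}
L=1,\qquad 0<c\le1\le C,\qquad H[0]\le C,\qquad H[\vp]\ge c|\nabla\vp|^*+1 .
\end{equation}

Up to small errors, the inequality $H[\vp]\le\lambda$ amounts to finitely many inequalities of the form $\vp(x)\le\max_j(\vp(z_j)+\text{const}_j)$. We build a small graph, called a gate, that imposes one such inequality. The mechanism is a gap in the set of permitted slopes: a steep ascent into a vertex must continue along at least one other edge. This resembles the increasing slope estimate for the infinity Laplacian \cite{CEG}.

\subsection{Gates}
Fix the constants
\[
A=C+\frac3c+2,\qquad B=A+\frac2c+1,\qquad\lambda_*=\min\Big\{\frac c{16},\frac1{4C}\Big\},\qquad c_*=\frac{\lambda_*}{2B}.
\]
Given $a_1,\dots,a_n\in[-A,A]$, define the following \emph{profiles} on $[0,\infty)$:
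\begin{align*}
f_{\rm low}(q)&=\max\{cq,\min\{1,16q-1\}\},& f_{\rm steep}(q)&=\max\{c_*q,\min\{1,2(B-q)\}\},\\
f_{\rm gap}(q)&=\min\{f_{\rm low}(q),f_{\rm steep}(q)\},& f_j(q)&=\max\{c_*q,\min\{1,2(q-B-a_j)\}\}.
\end{align*}
A \emph{gate} has a center $m$, terminals $z_0,\dots,z_n$, further vertices $m_1,\dots,m_n$, and the following edges:
\begin{itemize}
\item an edge from $m$ to $z_0$, of length $\delta\in(0,1]$, with profile $f_{\rm low}$;
\item for each $j\ge1$, an edge from $m$ to $z_j$ of length $2$ and an edge from $m$ to $m_j$ of length $1$, both with profile $f_{\rm gap}$, which we call the \emph{gap edges};
\item for each $j\ge1$, an edge from $m_j$ to $z_j$, of length $1$, with profile $f_j$.
\end{itemize}
A \emph{forced} gate also has a pendant edge of length $1$ at $m$. This edge and its free end carry the profile $f_{\rm steep}$.

The profile is $f_{\rm gap}$ at $m$, and $c_*q$ at the $m_j$ and at the terminals. Let $h(x,\cdot)$ be the profile at $x$. Then $h$ is lower semicontinuous. The gate may be attached to a larger graph at its terminals, which need not be distinct.

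\begin{lem}\label{lem-gate1}
Let $\lambda>0$, with $\lambda\ge\lambda_*$ if the gate is forced. Suppose that values $w_j$ at the terminals satisfy
\[
|w_j-w_0|\le2\lambda/c\quad\text{for all }j,\qquad w_0\le\max_{j\ge1}(w_j+a_j)+\lambda .
\]
Then they have a piecewise linear extension $\vp$, with slopes at most $\lambda/c_*$, that is a $\lambda$-subsolution at all nonterminal points of the gate.
\end{lem}

\begin{proof}
We use the criterion of Lemma~\ref{lem-slope}. In all cases, set $\vp=w_0$ on the edge from $m$ to $z_0$.

Suppose first that $\lambda\ge1$ or $\lambda<\lambda_*$. Take $\vp$ linear on each path of length $2$ from $m$ to $z_j$, and constant on the pendant edge. All slopes are at most $\lambda/c$. All profiles except $f_{\rm steep}$ are at most $\lambda$ on $[0,\lambda/c]$. A pendant edge occurs only when $\lambda\ge1=f_{\rm steep}(0)$. So the criterion holds.

Now let $\lambda_*\le\lambda<1$, and put $\beta=B-\lambda/2$. Then $f_{\rm gap}(\beta)\le f_{\rm steep}(\beta)=\lambda$. Choose $i$ with $w_0\le w_i+a_i+\lambda$. Moving away from $m$, define $\vp$ as follows.
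\begin{itemize}
\item On the edge to $m_i$ it increases with slope $\beta$.
\item On the pendant edge it decreases with slope $\beta$.
\item On every other gap edge it first decreases and then increases, with slope $\beta$. It ends with the value $w_j$ at $z_j$, or with the value $w_0$ at $m_j$. This is possible since $|w_j-w_0|<2\beta$.
\item On each edge from $m_j$ to $z_j$ it is linear.
\end{itemize}
At $m$, inside the gap edges, and on the pendant edge, we have $|\nabla^+\vp|=|\nabla\vp|=\beta$. So the criterion holds there.

The slope between $m_j$ and $z_j$ is at most $2/c\le B+a_j$ for $j\ne i$. For $j=i$ it is $w_0+\beta-w_i\in[0,B+a_i+\lambda/2]$. In both cases the value of $f_j$ at this slope is at most $\lambda$. Finally, all slopes are at most $2B\le\lambda/c_*$, which settles the vertices $m_j$.
\end{proof}

\begin{lem}\label{lem-gate2}
Let $0<\lambda<1$. Let $\vp$ be Lipschitz and a $\lambda$-subsolution at all nonterminal points of the gate, and put $w_j=\vp(z_j)$. Then at least one of the following holds:
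\begin{enumerate}
\item[(a)] $w_0\le\max_{j\ge1}(w_j+a_j)+\lambda+\delta$;
\item[(b)] the gate is not forced, and $w_0\le\min_{j\ge1}w_j+\frac14+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=B-\lambda/2$. Inside an edge with profile $f$, we have $f(|\vp'|)\le\lambda$ at every point of differentiability. At such points, therefore:
\begin{itemize}
\item $|\vp'|<1/8$ on the edge to $z_0$, so that $w_0\le\vp(m)+\delta$;
\item $|\vp'|\le B+a_j+\lambda/2$ between $m_j$ and $z_j$;
\item $|\vp'|<1/8$ or $|\vp'|\ge\beta$ on the gap edges;
\item $|\vp'|\ge\beta$ on the pendant edge.
\end{itemize}
Both $f_{\rm gap}$ and $f_{\rm steep}$ exceed $\lambda$ on $(1/8,\beta)$. So on a gap edge or the pendant edge, with arclength $s$ in either direction,
\begin{equation}\label{nomax}
\vp-qs\ \text{ has no interior local maximum, for any }q\in(1/8,\beta).
\end{equation}
In particular, if $\vp'(s_0)\ge\beta$, then $\vp-qs$ is nondecreasing for $s\ge s_0$.

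Suppose that along some gap edge, from $m$ to its other end, $\vp$ gains at least $\beta$ times the length. If this edge ends at $m_j$, then
\[
w_j\ge\vp(m)+\beta-(B+a_j+\lambda/2)=\vp(m)-a_j-\lambda .
\]
If it ends at $z_j$, then $w_j\ge\vp(m)+2\beta\ge\vp(m)-a_j$. In either case (a) holds.

Otherwise there is $q\in(1/8,\beta)$ such that the gain along each gap edge is less than $q$ times its length. By \eqref{nomax},
\begin{equation}\label{upper}
\vp\le\vp(m)+qs
\end{equation}
on each gap edge, where $s$ is measured from $m$. The same bound holds on the edge to $z_0$.

Assume that (b) fails. We claim that there is an edge $e$ at $m$ with an interior point where the derivative of $\vp$ toward $m$ is at least $\beta$.

If the gate is not forced, then $\vp(m)>w_j+1/4$ for some $j\ge1$. The mean slope on the gap edge from $z_j$ to $m$ exceeds $1/8$, so this edge will do.

If the gate is forced, take $e$ to be the pendant edge. If the derivative toward its free end were at least $\beta$ somewhere, then $\vp$ would have a local maximum at that end. This is impossible, since $f_{\rm steep}(0)>\lambda$. The claim follows.

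Choose $y\in e$ close to $m$, with $y\ne m$. Then $\vp-q\,d(\cdot,y)$ is nondecreasing along $e$ from $y$ to $m$. By \eqref{upper} on the other edges, it has a local maximum at $m$. Hence $f_{\rm gap}(q)\le\lambda$, a contradiction.
\end{proof}

A gate \emph{of scale $(\tau,\Lambda)$} is obtained by multiplying all lengths by $\tau$ and replacing each profile $f$ by $\Lambda f(\cdot/\Lambda)$. A function $\vp$ is a $\lambda$-subsolution on it exactly when $\vp/(\Lambda\tau)$ is a $(\lambda/\Lambda)$-subsolution on the original gate.

\subsection{The approximating graphs}
Let $S=S^H$. For $k\ge1$ put $\tau=1/k$ and $\delta=c\tau^22^{-k}$. Let $N$ be a finite $\delta$-net of $X$. Join any two points $x,y\in N$ with $0<d(x,y)\le4\tau$ by a \emph{plain edge} of length $d(x,y)$ and profile $cq$. The profile at the points of $N$ is $c_*q$.

For each $\Lambda\in\{1,2,4,\dots,2^k\}$, choose a finite set $\mathcal F_\Lambda$ of $(\Lambda/c)$-Lipschitz functions on $X$ such that every $(\Lambda/c)$-Lipschitz function is within $\tau^2$ of one of them, up to an additive constant.

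For each $x\in N$, each such $\Lambda$ and each $\psi\in\mathcal F_\Lambda$, attach a gate of scale $(\tau,\Lambda)$ with parameter $\delta$ and
\[
z_0=x,\qquad\{z_1,\dots,z_n\}=N\cap\cB_{2\tau}(x),\qquad a_j=\frac{S_\tau\psi(x)-\psi(z_j)+2\tau^2}{\Lambda\tau}.
\]
The gate is forced if and only if $\Lambda<4C$. From \eqref{basic} and $\Lambda\delta/c\le\tau^2$ we obtain
\begin{equation}\label{aj}
|a_j|\le A,\qquad\max_ja_j\ge-C/\Lambda .
\end{equation}
This defines a finite metric graph $(X_k,d_k)$ and a lower semicontinuous $h_k$. The function $h_k$ satisfies \eqref{h-ass} with the constants $(c_*,4C,16)$, which do not depend on $k$.

No path through a gate is shorter than the distance in $X$ between its terminals. So $d_k\ge d$ on $N$.

Conversely, any $x,y\in N$ are joined by a chain of plain edges of total length at most $(1+2\tau)d(x,y)$, whose vertices are within $\delta$ of a geodesic. Indeed, if $d(x,y)>4\tau$, divide a geodesic into at most $d(x,y)/\tau$ pieces of length at most $2\tau$, and move the division points to $N$.

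Also, every point of $X_k$ is within $2\tau$ of $N$. It follows that $X$ and all the $X_k$ embed isometrically into a compact space $Z$ in which $X_k\to X$, with the two copies of each point of $N$ at a distance tending uniformly to zero.

\subsection{Proof of Theorem~\ref{thm-closure}}

\emph{Step 1: condition \textup{($\Gamma$2)} for $H_{h_k}$.} Let $H[\vp](x_0)<\lambda$, so that $\lambda>1$. Choose $R$ with $H[\vp]\le\lambda$ in $B_{6R}(x_0)$. Then $\vp$ is $(\lambda/c)$-Lipschitz in $B_{3R}(x_0)$.

Let $k$ be large, and consider a gate with data $(x,\Lambda,\psi)$, where $x\in B_{2R}(x_0)$. By \eqref{integrate} and (S2),
\begin{align*}
\vp(x)-\lambda\tau\le S_\tau\vp(x)&\le S_\tau\psi(x)+\sup_{\cB_\tau(x)}(\vp-\psi)\\
&\le S_\tau\psi(x)+\max_{j\ge1}(\vp-\psi)(z_j)+2\tau^2 .
\end{align*}
So Lemma~\ref{lem-gate1} applies to $w_j=\vp(z_j)/(\Lambda\tau)$ at the level $\lambda/\Lambda$. This level is at least $\lambda_*$ if the gate is forced.

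Let $\vp_k=\vp$ on $N$, and extend it over these gates by the lemma. On the other gates use the first extension in the proof of the lemma. On the plain edges extend linearly. The functions $\vp_k$ are uniformly Lipschitz, and $\vp_k\to\vp$.

Let $V$ be the open ball of radius $R$ about $x_0$ in $Z$. For large $k$, every gate meeting $V$ has $z_0\in B_{2R}(x_0)$, and $\vp_k$ has slope at most $\lambda/c$ on every plain edge meeting $V$. At the vertices of $N$ in $V$, all slopes are at most $\lambda/c_*$. Hence $H_{h_k}[\vp_k]\le\lambda$ in $V\cap X_k$.

\emph{Step 2: condition \textup{($\Gamma$1)} for $H_{h_k}$.} Suppose that, along a subsequence, $\vp_k\to\vp$ and $H_{h_k}[\vp_k]\le\lambda$ in $V\cap X_k$. We may assume $\lambda\ge1/2$, since by \eqref{normal} the conclusion for $\lambda=1/2$ already forces $V\cap X=\emptyset$. Choose $\Lambda\in\{1,2,4,\dots\}$ with $\Lambda/2\le\lambda<\Lambda$. Fix $x_0\in V\cap X$, and $R$ such that $V$ contains the ball of radius $7R$ about $x_0$ in $Z$.

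The chains of plain edges show that, for large $k$, the restriction of $\vp_k$ to $N\cap B_{3R}(x_0)$ is Lipschitz for $d$ with constant $(1+2\tau)\lambda/c\le\Lambda/c$. Extend it to a $(\Lambda/c)$-Lipschitz function $g_k$ on $X$. Then $g_k\to\vp$ uniformly in $B_{2R}(x_0)$. Choose $\psi\in\mathcal F_\Lambda$ within $\tau^2$ of $g_k$, up to a constant.

For $x\in N\cap B_{2R}(x_0)$, apply Lemma~\ref{lem-gate2} to the gate $(x,\Lambda,\psi)$ at the level $\lambda/\Lambda\ge1/2$. In case (b) we have $\Lambda\ge4C$, so $\max_ja_j\ge-1/4$ by \eqref{aj}. Hence (a) holds in that case too. Since $\Lambda\tau\delta\le\tau^2$, we obtain
\[
g_k(x)\le\max_{j\ge1}(g_k-\psi)(z_j)+S_\tau\psi(x)+\lambda\tau+3\tau^2\le S_\tau g_k(x)+\lambda\tau+5\tau^2 .
\]

The functions $g_k$ and $S_\tau g_k$ are Lipschitz uniformly in $k$, and $\delta\le\tau^2$. So there is $K$, independent of $k$, such that $S_\tau g_k\ge g_k-\lambda\tau-K\tau^2$ throughout $B_R(x_0)$. Iterating with (S1) and (S2) gives
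\[
S_{n\tau}g_k\ge g_k-n\tau(\lambda+K\tau)\quad\text{in }B_{R-n\tau}(x_0).
\]
Let $k\to\infty$ with $n\tau\to t<R/2$. We get $S_t\vp\ge\vp-\lambda t$ in $B_{R/2}(x_0)$. By \eqref{generator}, $H[\vp](x_0)\le\lambda$.

Theorem~\ref{thm-stab} now shows that the semigroups of $H_{h_k}$ converge to $S$.

\emph{Step 3: continuous Hamiltonians.} Fix $k$ and put
\[
h_{k,n}(x,q)=\inf_{y\in X_k}\{h_k(y,q)+n\,d_k(x,y)\}.
\]
These functions are continuous, satisfy \eqref{h-ass} with the same constants as $h_k$, and increase to $h_k$.

On the fixed space $X_k$, condition ($\Gamma$2) for $H_{h_{k,n}}$ and $H_{h_k}$ holds with a constant sequence. In ($\Gamma$1), property (P2) shows that the limit function is a $\lambda$-subsolution for every $h_{k,n}$. The minima of $h_{k,n}(x,\cdot)$ over a compact interval increase to that of $h_k(x,\cdot)$, so the limit is also a $\lambda$-subsolution for $h_k$. By Theorem~\ref{thm-stab}, the semigroups of $h_{k,n}$ converge to that of $h_k$ as $n\to\infty$.

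The $k$-Lipschitz functions on $X_k$ form a compact set modulo constants. So we can choose $n=n(k)$ such that the two semigroups differ by at most $1/k$ on these functions, for all $t\le k$. The semigroups of $h_{k,n(k)}$ then converge to $S$. By Theorem~\ref{thm-equiv}, their orbits are the unique Lipschitz slope-based solutions. This proves (iii). \qed

\end{document}
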